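# A short proof of existence for the anisotropic Navier–Stokes transmission problem in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Mikhailov and Wendland proved that the stationary Navier–Stokes transmission problem in $\mathbb R^3$ is solvable for data of any size, with explicit bounds on the velocity and the pressure. Their viscosity tensor is bounded, measurable, and elliptic only on symmetric trace-free matrices. We give a short proof with a stronger pressure bound. One integration-by-parts identity yields coercivity, an isometric right inverse of the divergence, and a formula for the pressure. The pressure bound is then Minkowski's inequality. The proof needs no Stokes theory, de Rham theorem, Bogovskii or Nečas estimate, or singular integral estimate. The same identity gives a short proof of the linear transmission theorem behind their layer potential theory.

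## 1. Introduction

### Setting

Let $n\ge3$. Repeated indices are summed, and $(\nabla v)_{i\alpha}=\partial_\alpha v_i$. The viscosity tensor has real entries $a_{ij}^{\alpha\beta}\in L^\infty(\mathbb R^n)$ and acts on matrices by $(A\xi)_{i\alpha}=a_{ij}^{\alpha\beta}\xi_{j\beta}$. As in [1], we assume that for some $c>0$, almost everywhere,

$$
a_{ij}^{\alpha\beta}=a_{\alpha j}^{i\beta}=a_{i\beta}^{\alpha j},
\qquad
A\xi:\xi\ge c^{-1}|\xi|^2\quad\text{if }\xi=\xi^\top,\ \operatorname{tr}\xi=0. \tag{1}
$$

The symmetries say that $A\xi:\zeta$ depends only on the symmetric parts of $\xi$ and $\zeta$. We do not assume that $A$ is self-adjoint. Let $M$ be the essential supremum of the operator norm of $A(x)$. By Cauchy–Schwarz, $M\le n^2\|A\|_\infty$, where $\|A\|_\infty=\max\|a_{ij}^{\alpha\beta}\|_\infty$.

Put $\rho=(1+|x|^2)^{1/2}$ and

$$
\mathcal H^1(\Omega)=\{f: f/\rho\in L^2(\Omega),\ \nabla f\in L^2(\Omega)\},
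$$

$$
H=\mathcal H^1(\mathbb R^n)^n,\qquad V=\{v\in H:\operatorname{div}v=0\}.
$$

We give $H$ the Hilbert norm $\|v\|=\|\nabla v\|_2$ and write $\|\cdot\|_*$ for the dual norm on $H'$. Integrals are over $\mathbb R^n$ unless indicated. Set

$$
a(u,v)=\int A\nabla u:\nabla v,\qquad b(w,u,v)=\int w_j\,\partial_ju_i\,v_i .
$$

Let $\Omega_+$ be a bounded Lipschitz domain with connected boundary $\Sigma$, let $\Omega_-=\mathbb R^n\setminus\overline{\Omega}_+$, and let $\gamma_\pm$ be the traces. We write $\gamma$ when the two traces agree. Given $f_\pm\in(\mathcal H^1(\Omega_\pm)^n)'$ and $\psi\in H^{-1/2}(\Sigma)^n$, define $F\in H'$ by

$$
F(v)=\langle\psi,\gamma v\rangle-f_+(v|_{\Omega_+})-f_-(v|_{\Omega_-}). \tag{2}
$$

For $n=3$, the Navier–Stokes transmission problem is

$$
\begin{aligned}
\operatorname{div}(A\nabla u)-\nabla p&=f_\pm+(u\cdot\nabla)u,&\quad \operatorname{div}u&=0&&\text{in }\Omega_\pm,\\
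\gamma_+u-\gamma_-u&=0,&t^+-t^-&=\psi&&\text{on }\Sigma.
\end{aligned} \tag{3}
$$

The tractions $t^\pm\in H^{-1/2}(\Sigma)^n$ are the generalized conormal derivatives of [1]. They are defined by

$$
\pm\langle t^\pm,\gamma_\pm v\rangle
=G_\pm(v):=\int_{\Omega_\pm}\big(A\nabla u:\nabla v-p\operatorname{div}v+((u\cdot\nabla)u)\cdot v\big)+f_\pm(v) \tag{4}
$$

for $v\in H^1(\Omega_\pm)^n$ of bounded support.

### The theorem

**Theorem 1.** *Let $n=3$ and assume (1). For every $F\in H'$ there are $u\in V$ and $p\in L^2_{\rm loc}(\mathbb R^3)$ such that*

$$
a(u,v)+b(u,u,v)-\int p\operatorname{div}v=F(v)\qquad\text{for all }v\in C_c^\infty(\mathbb R^3)^3, \tag{5}
$$

$$
\|\nabla u\|_2\le 2c\|F\|_*, \tag{6}
$$

*and, for every measurable set $S$ of finite measure,*

$$
\|p\|_{L^2(S)}\le(1+2cM)\|F\|_*+c^2|S|^{1/6}\|F\|_*^2. \tag{7}
$$

*If $F$ is given by (2), then $(u,p)$ solves (3).*

This contains the main existence theorem of [1] (Theorem 5.5, with its transmission form, Theorem 5.6). That theorem has, in place of (7), the estimate

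$$
\|p\|_{L^2(B)/\mathbb R}\le C_B\big(1+2cn^4\|A\|_\infty\big)\|F\|_*+\tfrac{16}{3}C_B\,c^2|B|^{1/6}\|F\|_*^2 \tag{8}
$$

for balls $B$. Here $C_B$ is a constant such that every $g\in L^2(B)$ of mean zero equals $\operatorname{div}v$ for some $v\in H_0^1(B)^3$ with $\|\nabla v\|_2\le C_B\|g\|_2$. Identity (9) below, applied to the zero extension of $v$, gives $\|\operatorname{div}v\|_2\le\|\nabla v\|_2$. Hence $C_B\ge1$, and (7) implies (8).

Section 4 proves the central linear theorem of [1] for every $n\ge3$. The separate results of [1] on exterior and bounded domains are neither used nor reproved here.

### Previous proofs

The proof in [1] begins with the Stokes problem on bounded domains, using the Babuška–Brezzi theorem and a right inverse of the divergence with zero boundary values. It solves the nonlinear problem on balls by the Leray–Schauder theorem and lets the radius grow, following Leray [6]. It then obtains a distributional pressure from de Rham's theorem and estimates it by Nečas's inequality. The journal papers [2, 3] and the sequel [4] also use mixed variational formulations and, for the nonlinear problems, the Leray–Schauder theorem.

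The shortest established route to the velocity that I know is Fujita's Galerkin argument [7]; see [8, Chapter II] and [9, Chapters IX–X]. Mikhailov [5] uses it for constant anisotropic coefficients on the torus. This route still leaves the pressure to a substantial theorem. One option is de Rham's theorem with the Bogovskii–Nečas estimate [9, Chapter III]. In the whole space, another is the Riesz transform formula for the pressure, with $L^p$ bounds for singular or fractional integrals; see [10] for constant viscosity.

### What is new

The contribution is a proof of the full theorem that needs neither of these pressure theories. We run the Galerkin argument on a class of solenoidal fields large enough to contain the solenoidal part of every test field. Only gradients then remain to be tested, and the identity that gives coercivity also evaluates the convective term on gradients.

| Task | Proof in [1] | Textbook route | This paper |
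|---|---|---|---|
| Linear theory needed | Babuška–Brezzi on balls | none | none |
| Velocity | Leray–Schauder, then exhaustion | Brouwer and compactness | Brouwer and compactness |
| Existence of $p$ | de Rham | de Rham, or Riesz transforms | identity (9) and Hilbert space duality |
| Estimate of $p$ | Bogovskii–Nečas | Bogovskii–Nečas, or $L^p$ operator bounds | Minkowski's inequality |

The resulting estimate (7) also improves (8). It has no unspecified constant and no quotient by $\mathbb R$, and it holds on all sets of finite measure.

The ingredients are classical. The velocity step is Fujita's argument in finite-intersection form. Identity (9) is the usual proof of Korn's first inequality. The splitting of test fields is Helmholtz's. The equation $-\Delta p=\partial_ju_i\,\partial_iu_j$ and its solution by the Newtonian potential are standard for smooth flows [11, Chapter 1].

### Standard facts used

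Besides basic integration and Hilbert space theory, we use only the following.

* $C_c^\infty(\mathbb R^n)$ is dense in $\mathcal H^1(\mathbb R^n)$, by cutoff and mollification. On this space, $\|f/\rho\|_2\le C\|\nabla f\|_2$ (Hardy) and, for $n=3$, $\|f\|_6\le C\|\nabla f\|_2$ (Sobolev).
* For a ball $B$, the embedding $H^1(B)\subset L^2(B)$ is compact (Rellich).
* A continuous self-map of a finite-dimensional closed ball has a fixed point (Brouwer).
* Let $\Gamma$ be the Newtonian kernel, so that $\Gamma(x)=1/(4\pi|x|)$ for $n=3$. If $g\in C_c^\infty$, then $\phi=\Gamma*g$ is smooth, $-\Delta\phi=g$, and $|\nabla^k\phi|\le C_g\rho^{2-n-k}$ for $k=0,1,2$.
* For the interface conditions only, we use the Lipschitz trace theorem [12, Chapter 3]. The traces $H^1(\Omega_\pm)\to H^{1/2}(\Sigma)$ are bounded, have bounded right inverses, and have kernels $H_0^1(\Omega_\pm)$. A piecewise $H^1$ function is $H^1$ across $\Sigma$ exactly when its traces agree.

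## 2. One identity and three consequences

For all $v,w\in H$,

$$
\int\partial_jv_i\,\partial_iw_j=\int\operatorname{div}v\,\operatorname{div}w. \tag{9}
$$

For test fields this is two integrations by parts. Both sides are continuous on $H\times H$, so the general case follows by density.

**Coercivity.** Let $v\in V$. The symmetric part $e$ of $\nabla v$ is trace-free, and (9) gives

$$
2\|e\|_2^2=\|v\|^2+\int\partial_jv_i\,\partial_iv_j=\|v\|^2.
$$

By (1),

$$
a(v,v)\ge\frac{\|v\|^2}{2c}\qquad(v\in V). \tag{10}
$$

**A right inverse of the divergence.** For $g\in C_c^\infty$, put $Rg=-\nabla(\Gamma*g)$. Then $\operatorname{div}Rg=g$, and the decay bounds give $Rg\in H\cap L^2\cap L^\infty$. The matrix $\nabla Rg$ is symmetric, so (9) with $v=w=Rg$ gives $\|Rg\|=\|g\|_2$. Thus $R$ extends to a linear map

$$
R:L^2\to H,\qquad\operatorname{div}Rg=g,\qquad\|Rg\|=\|g\|_2. \tag{11}
$$

**The convective pressure.** The third consequence replaces the usual pressure theory.

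**Lemma 2.** *Let $n=3$ and $u\in V$. Put $h=\partial_ju_i\,\partial_iu_j$ and $q=\Gamma*h$. For every measurable $S$ of finite measure and every $g\in C_c^\infty$,*

$$
\|q\|_{L^2(S)}\le\tfrac14|S|^{1/6}\|u\|^2,\qquad b(u,u,Rg)=\int qg. \tag{12}
$$

*Proof.* Define $r$ by $|S|=\frac43\pi r^3$. Since $\Gamma$ is radially decreasing, replacing $S$ by the ball of radius $r$ about $y$ can only increase the following integral:

$$
\int_S\Gamma(x-y)^2\,dx\le\int_{|x|<r}\frac{dx}{16\pi^2|x|^2}
=\frac r{4\pi}=\Big(\frac{3|S|}{(4\pi)^4}\Big)^{1/3}\le\frac{|S|^{1/3}}{16}.
$$

The last step uses $\pi^4>48$. Also $|h|\le|\nabla u|^2$, so $\|h\|_1\le\|u\|^2$. By Minkowski's integral inequality,

$$
\big\|\Gamma*|h|\big\|_{L^2(S)}\le\int|h(y)|\,\|\Gamma(\cdot-y)\|_{L^2(S)}\,dy\le\tfrac14|S|^{1/6}\|u\|^2.
$$

So $q$ is defined almost everywhere and satisfies the stated bound.

Now let $\phi=\Gamma*g$. Both $\phi$ and $\rho\nabla\phi$ are bounded, so $\phi u\in H$. Apply (9) with $v=u$ and $w=\phi u$. Since $\operatorname{div}u=0$,

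$$
0=\int\partial_ju_i\,\partial_i(\phi u_j)
=\int h\phi+\int u_j\,\partial_ju_i\,\partial_i\phi
=\int qg-b(u,u,Rg).
$$

The last step uses Fubini's theorem, which applies because $\Gamma*|h|\in L^2_{\rm loc}$. ∎

## 3. Proof of Theorem 1

Let

$$
W=V\cap L^2\cap L^\infty,\qquad K=\{u\in V:\|u\|\le2c\|F\|_*\}.
$$

Then $W\subset L^3$. By Hölder's inequality with exponents $6,2,3$, the expression

$$
N(u,v)=a(u,v)+b(u,u,v)-F(v)
$$

is defined for $u\in V$ and $v\in H\cap L^3$. It is linear in $v$.

### Step 1. The velocity

We find $u\in K$ with $N(u,v)=0$ for all $v\in W$. As a closed ball in a separable Hilbert space, $K$ is compact and metrizable in the weak topology. It therefore suffices to show that the sets

$$
Z_v=\{u\in K:N(u,v)=0\},\qquad v\in W,
$$

are weakly sequentially closed and that any finitely many of them intersect.

*Closedness.* Let $u_k\rightharpoonup u$ in $K$, and let $v\in W$. For any ball $B$,

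$$
\|(u_k-u)\otimes v\|_2\le\|v\|_\infty\|u_k-u\|_{L^2(B)}+\|u_k-u\|_6\|v\|_{L^3(\mathbb R^3\setminus B)}.
$$

The first term tends to zero by Rellich's theorem. The second is small, uniformly in $k$, when $B$ is a large ball about the origin. So $u_k\otimes v\to u\otimes v$ strongly in $L^2$. Since $\nabla u_k\rightharpoonup\nabla u$ in $L^2$, we get $N(u_k,v)\to N(u,v)$.

*Finite intersections.* If $w\in W$, then $\int w\cdot\nabla f=0$ for all test functions $f$. Because $w\in L^2$, this extends to all $f\in\mathcal H^1(\mathbb R^3)$. Every $v\in W$ is bounded, so we may take $f=|v|^2/2$, which gives

$$
b(w,v,v)=0\qquad(w,v\in W). \tag{13}
$$

Let $E$ be the span of $v_1,\dots,v_m\in W$. For $w\in E$, consider the square linear system

$$
z\in E,\qquad a(z,v)+b(w,z,v)=F(v)\quad\text{for all }v\in E.
$$

By (10) and (13), its matrix is invertible. The matrix depends continuously on $w$, and so does the solution $z=T(w)$. Taking $v=z$ gives $\|z\|\le2c\|F\|_*$. Thus $T$ maps the ball $K\cap E$ continuously into itself. By Brouwer's theorem it has a fixed point, which lies in $Z_{v_1}\cap\dots\cap Z_{v_m}$.

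Fix $u\in\bigcap_{v\in W}Z_v$. Since $u\in K$, it satisfies (6).

### Step 2. The pressure

By (11) and the Riesz representation theorem, there is $p_0\in L^2$ with

$$
\int p_0g=a(u,Rg)-F(Rg)\quad(g\in L^2),\qquad\|p_0\|_2\le M\|u\|+\|F\|_*.
$$

Set $p=p_0+q$, with $q$ from Lemma 2. The bounds on $p_0$ and $q$, together with (6), give (7).

Let $v\in C_c^\infty(\mathbb R^3)^3$ and $g=\operatorname{div}v$. The field $v-Rg$ is solenoidal and lies in $H\cap L^2\cap L^\infty$, so it belongs to $W$. By Step 1 and (12),

$$
N(u,v)=N(u,Rg)=\int p_0g+\int qg=\int p\operatorname{div}v.
$$

This is (5).

### Step 3. The interface conditions

Let $F$ be given by (2). In the notation of (4), equation (5) reads

$$
G_+(v)+G_-(v)=\langle\psi,\gamma v\rangle\qquad\text{for all test fields }v. \tag{14}
$$

Test fields supported in $\Omega_\pm$ give the differential equations in (3).

We have $p\in L^2_{\rm loc}(\mathbb R^3)$ and $(u\cdot\nabla)u\in L^{3/2}$, so $G_\pm$ is $H^1$-continuous on fields supported in any fixed bounded set. It vanishes on $C_c^\infty(\Omega_\pm)^3$, hence on all fields of bounded support with zero trace. Thus (4) does define $t^\pm\in H^{-1/2}(\Sigma)^3$.

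Now (14) says $\langle t^+-t^--\psi,\gamma v\rangle=0$. Traces of test fields are dense in $H^{1/2}(\Sigma)^3$, so $t^+-t^-=\psi$. Finally, $\gamma_+u=\gamma_-u$ because $u\in H$. ∎

## 4. The linear transmission theorem

The layer potential theory of [1] rests on the following result [1, Theorem 3.20], in particular on its cases Theorems 3.5 and 3.15, which define the single and double layer potentials. It follows directly from (10) and (11).

In this section, derivatives of piecewise Sobolev fields are taken separately on $\Omega_+$ and $\Omega_-$. Tractions are defined by (4) without the convective term.

**Theorem 3.** *Let $n\ge3$ and assume (1). Let $f_\pm\in(\mathcal H^1(\Omega_\pm)^n)'$, $g\in L^2(\mathbb R^n)$, $\eta\in H^{1/2}(\Sigma)^n$ and $\psi\in H^{-1/2}(\Sigma)^n$. Then the problem*

$$
\begin{aligned}
\operatorname{div}(A\nabla u)-\nabla p&=f_\pm,&\quad\operatorname{div}u&=g&&\text{in }\Omega_\pm,\\
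\gamma_+u-\gamma_-u&=\eta,&t^+-t^-&=\psi&&\text{on }\Sigma
\end{aligned}
$$

*has exactly one solution with $u|_{\Omega_\pm}\in\mathcal H^1(\Omega_\pm)^n$ and $p\in L^2(\mathbb R^n)$. The solution operator is linear, with norm bounded in terms of $n$, $\Sigma$, $c$ and $M$.*

*Proof.* On $\Omega_+$, let $d$ be the image of $\eta$ under a bounded right inverse of $\gamma_+$. On $\Omega_-$, let $d=0$. Put

$$
u_0=d+R(g-\operatorname{div}d).
$$

This field has jump $\eta$ and divergence $g$. So $u$ has the same two properties exactly when $w=u-u_0\in V$.

Define $F$ by (2). By the argument of Step 3 in one direction, and by adding the two identities (4) in the other, the remaining conditions are equivalent to

$$
a(u,v)-\int p\operatorname{div}v=F(v)
$$

for all test fields $v$. By density, this is the same as requiring it for all $v\in H$. Since $H=V\oplus R(L^2)$ by (11), it splits into

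$$
a(w,v)=F(v)-a(u_0,v)\quad(v\in V),
$$

$$
\int ps=a(u,Rs)-F(Rs)\quad(s\in L^2).
$$

By (10) and the Lax–Milgram lemma, the first equation has a unique solution $w\in V$. By the Riesz representation theorem, the second then has a unique solution $p\in L^2$. They satisfy

$$
\|w\|\le2c\big(\|F\|_*+M\|\nabla u_0\|_2\big),\qquad\|p\|_2\le\|F\|_*+M\|\nabla u\|_2.
$$

Since $F$ and $u_0$ depend linearly and boundedly on the data, the theorem follows. ∎

With $d=0$ and arbitrary $F\in H'$, the same argument proves the whole-space result [1, Lemma 3.1 and Theorem 3.2], which defines the volume potentials.

The dependence on $M$ cannot be dropped. For $A\xi=\frac12(\xi+\xi^\top)+\lambda(\operatorname{tr}\xi)I$, condition (1) holds with $c=1$ for every constant $\lambda$. When $g$ is the only nonzero datum, the solution is $u=Rg$, $p=(1+\lambda)g$.
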